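\documentclass[reqno,twoside]{amsart}
\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\co}{\mathrm{co}}
\newcommand{\ot}{\otimes}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\tsum}{{\textstyle\sum}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cur}{Cur}
\DeclareMathOperator{\dif}{Diff}
\DeclareMathOperator{\cend}{Cend}

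\begin{document}

\title[Simple Unital Pseudoalgebras]{A Short Proof of the Classification of
Simple Unital Pseudoalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Retakh classified the simple unital associative pseudoalgebras over $U(\g)$
whose maximal unital current subalgebra is finite and simple. They are the
current extensions of $\cend_n$ and of its twists by $2$-cocycles.

We give a short, self-contained proof. Multiplication by the pseudoidentity
turns the problem into one about comodule algebras, which is solved by
splitting off a matrix algebra and applying Taylor's formula. The same
formulas also give Retakh's description of representations.
\end{abstract}

\maketitle

\section*{Introduction}

Conformal algebras \cite{K} are modules over $\CC[\pa]$ with a multiplication
modelled on the operator product expansion. Bakalov, D'Andrea and Kac
\cite{BDK} replaced $\CC[\pa]$ by a cocommutative Hopf algebra $H$ and called
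the resulting objects pseudoalgebras. The basic associative example is
$\cend_n$, which plays the part of a matrix algebra. Extending his work on the
conformal case \cite{Re1}, Retakh \cite{Re2} determined the pseudoalgebras that
resemble $\cend_n$. The purpose of this paper is to simplify the proof of his
classification.

We work over $\CC$. As in the part of \cite{Re2} that deals with unital
pseudoalgebras, $H=U(\g)$ for a finite-dimensional Lie algebra $\g$. All
pseudoalgebras are associative.

\subsection{Unital pseudoalgebras and their representations}
An algebra $A$ with a coaction $a\mapsto a_{(-1)}\ot a_{(0)}$ of $H$ gives rise
to a pseudoalgebra $\dif A=H\ot A$. Pseudoalgebras of this form are called
\emph{differential}. The first step towards the classification is the
following.

\begin{theorem}[{\cite[Theorem 0.1]{Re2}}]\label{mainunital}
Every semisimple unital pseudoalgebra is differential.
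\end{theorem}

The representations of $\dif A$ are governed by those of $A$.

\begin{theorem}[{\cite[Theorem 0.2]{Re2}}]\label{mainrep}
Every module over a unital pseudoalgebra $R=\dif A$ is a direct sum of
submodules $V^0\oplus V^1$, where $R*V^0=0$ and $V^1=H\ot M$ for a unitary
$A$-module $M$, with the action \eqref{eq.rep}. The $R$-module $V^1$ is
irreducible (indecomposable) exactly when the $A$-module $M$ is.
\end{theorem}

\subsection{The classification}
A subalgebra $\h\subset\g$ and a class $\phi\in H^2(\h,\CC)$ determine a twisted
enveloping algebra $U_\phi(\h)$ and a $U(\h)$-pseudoalgebra
$\cend_n^\phi=\dif(\End_n(\CC)\ot U_\phi(\h))$. The main theorem says that, up
to current extension, there are no other examples.

\begin{theorem}[{\cite[Theorem 0.3]{Re2}}]\label{mainclass}
Let $R$ be a simple unital $H$-pseudoalgebra with pseudoidentity $e$. Suppose
that the maximal unital current subalgebra of $R$ with pseudoidentity $e$ is
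simple and finite over $H$. Then, for some $n\geq1$, $R$ is isomorphic to one of
\begin{itemize}
\item $\cur\End_n(\CC)$;
\item $\cur_{H'}^H\cend_n$, where $H'=U(\h)$ for a subalgebra $\h\subset\g$;
\item $\cur_{H'}^H\cend_n^\phi$, where $H'=U(\h)$ and $\phi\in H^2(\h,\CC)$.
\end{itemize}
Conversely, all these pseudoalgebras satisfy the hypotheses.
\end{theorem}

\subsection{Relation to earlier work}
The only previous proof of Theorem~\ref{mainclass} known to us is the one in
\cite{Re2}. There the isomorphism $R\cong H\ot A$ is obtained by an inductive
choice of generators and a passage to the annihilation algebra and back. The
algebra $A$ is then studied through the action of the topological Hopf algebra
$H^*$. This involves normalizing generators of the first filtration component
over a matrix algebra, proving three statements by simultaneous induction, and
recovering structure constants from the coproduct of $H^*$.

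Our proof has three steps, and uses neither $H^*$ nor the annihilation algebra.
\begin{enumerate}
\item The map $a\mapsto a*e$ is itself the isomorphism $R\to H\ot A$, and
$a\mapsto e*a$ is the coaction on $A$.
\item The matrix algebra is split off at the outset, which leaves an algebra $B$
whose coinvariants are the scalars.
\item The elements of $B$ with coaction $x\ot1+1\ot b$, $x\in\g$, form a central
extension of a subalgebra of $\g$. Taylor's formula shows that ordered monomials
in these elements give a basis of $B$.
\end{enumerate}
Apart from elementary linear algebra, it needs only the theorems of
Poincar\'e--Birkhoff--Witt (PBW) and Wedderburn.

Several ingredients come from elsewhere. The subspace $A$, the idea of finding
a central extension in degree one, and the easy Lemmas \ref{maxcur} and
\ref{simple} are taken from \cite{Re2}; we prove everything we use. The
construction of pseudoalgebras from comodule algebras, in both forms
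\eqref{eq.diff} and \eqref{eq.diff2}, appears in Kolesnikov's
\cite[Proposition~2]{Ko}. The algebras $U_\phi(\h)$ are due to Sridharan
\cite{Sr}. They are known to be Galois objects for $U(\h)$ \cite{Gr}, and Galois
extensions for enveloping algebras were studied by Bell \cite{Be}. Step (1)
imitates the fundamental theorem on Hopf modules \cite{Sw}. The induction in
step (3) is the familiar one for a locally nilpotent derivation with a slice
(cf.\ \cite[\S4.7]{D}). For comodule algebras over general pointed Hopf
algebras, see \cite{N}.

\subsection{Organization of the paper}
Section~\ref{sec.prelim} fixes notation and puts associativity in a convenient
form. Section~\ref{sec.ex} describes the pseudoalgebras in the list.
Theorems \ref{mainunital}, \ref{mainrep} and \ref{mainclass} are proved in
Sections \ref{sec.unital}, \ref{sec.rep} and \ref{sec.simple}, respectively. The
classification does not depend on Section~\ref{sec.rep}.

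\section{Preliminaries}\label{sec.prelim}

\subsection{Pseudoalgebras}
We write $\De(h)=h_{(1)}\ot h_{(2)}$, $\eps$ and $S$ for the coproduct, counit
and antipode of $H$. Since $H$ is cocommutative, Sweedler indices may be
permuted freely.

A \emph{pseudoalgebra} \cite{BDK} is a left $H$-module $R$ with an
$H\ot H$-linear map $*:R\ot R\to H^{\ot2}\ot_HR$ such that $(a*b)*c=a*(b*c)$ in
$H^{\ot3}\ot_HR$. Here, for $\gamma\in H^{\ot 2}$ and
$a*b=\sum_i\beta_i\ot_Hc_i$,
\begin{align*}
(\gamma\ot_Ha)*b&=\tsum_i(\gamma\ot1)(\De\ot\id)(\beta_i)\ot_Hc_i,\\
a*(\gamma\ot_Hb)&=\tsum_i(1\ot\gamma)(\id\ot\De)(\beta_i)\ot_Hc_i.
\end{align*}
Modules over $R$ are defined by the same formulas.

For any $H$-module $V$, the map $\beta\ot v\mapsto(\beta\ot1)\ot_Hv$ from
$H^{\ot k}\ot V$ to $H^{\ot(k+1)}\ot_HV$ is bijective. Its inverse is
\begin{equation}\label{eq.normal}
(f_1\ot\dots\ot f_k\ot h)\ot_Hv\mapsto
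f_1S(h_{(1)})\ot\dots\ot f_kS(h_{(k)})\ot h_{(k+1)}v .
\end{equation}
So we may define $a\circ b\in H\ot R$ and $ab\in R$ as follows: if
$a*b=\sum_i(f_i\ot1)\ot_Hc_i$, then
\[
a\circ b=\tsum_if_i\ot c_i,\qquad ab=\tsum_i\eps(f_i)c_i .
\]
We call $ab$ the \emph{ordinary product}; it is denoted $a_1b$ in \cite{Re2}. An
\emph{ideal} is an $H$-submodule $J$ such that $R\circ J$ and $J\circ R$ lie in
$H\ot J$. A pseudoalgebra is \emph{simple} if its only ideals are $0$ and
itself, and \emph{semisimple} if it has no nonzero nilpotent ideals.

\subsection{Associativity}
Define bijections of $H\ot H\ot R$ by
\[
F(f\ot g\ot v)=fg_{(1)}\ot g_{(2)}\ot v,\qquad
\sigma(f\ot g\ot v)=g\ot f\ot v;
\]
the inverse of $F$ sends $f\ot g\ot v$ to $fS(g_{(1)})\ot g_{(2)}\ot v$. Let
$a\circ b=\sum_if_i\ot c_i$ and $b\circ c=\sum_jg_j\ot d_j$. Under
\eqref{eq.normal}, the equality $(a*b)*c=a*(b*c)$ becomes
\begin{equation}\label{eq.ass}
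F\big(\tsum_if_i\ot(c_i\circ c)\big)=\sigma\big(\tsum_jg_j\ot(a\circ d_j)\big).
\end{equation}
Applying $\eps$ to the second factor and to the first factor gives,
respectively,
\begin{align}
a\circ(bc)&=\tsum_i(f_i\ot1)(c_i\circ c),\label{eq.ass1}\\
(ab)\circ c&=(1\ot a)(b\circ c).\label{eq.ass2}
\end{align}
Here $f_i\ot1$ and $1\ot a$ act on $H\ot R$ by left multiplication in the
corresponding factor. One more application of $\eps$ shows that the ordinary
product is associative.

\subsection{Comodule algebras}
A \emph{comodule algebra} is an associative algebra $A$ with $1\neq0$, together
with a unital homomorphism $\la:A\to H\ot A$, $\la(a)=a_{(-1)}\ot a_{(0)}$, such
that $(\eps\ot\id)\la=\id$ and $(\De\ot\id)\la=(\id\ot\la)\la$. Its subalgebra
of \emph{coinvariants} is $A^{\co}=\{a\mid\la(a)=1\ot a\}$.

Choose a basis $\pa_1,\dots,\pa_N$ of $\g$. For $I=(i_1,\dots,i_N)\in
\ZZ_{\geq0}^N$ put $|I|=i_1+\dots+i_N$ and
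$\pa^I=\pa_1^{i_1}\dotsm\pa_N^{i_N}/(i_1!\dotsm i_N!)$. The $\pa^I$ form a basis
of $H$, and $\De(\pa^I)=\sum_{J+K=I}\pa^J\ot\pa^K$. Define operators $D^I$ on
$A$ by
\[
\la(a)=\tsum_I\pa^I\ot D^Ia .
\]
For each $a$, only finitely many $D^Ia$ are nonzero. The comodule axioms say
that $D^0=\id$ and $D^JD^K=D^{J+K}$. Hence $D^I=D_1^{i_1}\dotsm D_N^{i_N}$ for
commuting operators $D_1,\dots,D_N$, whose common kernel is $A^{\co}$.

For $r\leq N$ we regard $\ZZ_{\geq0}^r$ as a subset of $\ZZ_{\geq0}^N$ by
appending zeros.

\begin{lemma}\label{monomials}
Suppose that $b_1,\dots,b_r\in A$ satisfy $\la(b_i)=\pa_i\ot1+1\ot b_i$, and put
$b^I=b_1^{i_1}\dotsm b_r^{i_r}/(i_1!\dotsm i_r!)$ for $I\in\ZZ_{\geq0}^r$. Then
\begin{equation}\label{eq.dual}
D^Jb^I=\delta_{IJ}\qquad\text{whenever }|J|\geq|I|.
\end{equation}
The $b^I$ are linearly independent, and the only coinvariants in their span are
the scalars.
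\end{lemma}

\begin{proof}
The binomial formula gives $\la(b^I)=\sum_{J+K=I}\pa^J\ot b^K$, whence
\eqref{eq.dual}. If $b=\sum\gamma_Ib^I$ and $|J|$ is maximal subject to
$\gamma_J\neq0$, then $D^Jb=\gamma_J\neq0$. So $b\neq0$, and $b$ is coinvariant
only if $J=0$.
\end{proof}

\section{Examples of Associative Pseudoalgebras}\label{sec.ex}

\begin{example}[Differential pseudoalgebras]\label{ex.diff}
For a comodule algebra $A$, let $\dif A$ be the free $H$-module $H\ot A$.
Identify $A$ with $1\ot A$ and define the pseudoproduct on $A$ by
\begin{equation}\label{eq.diff}
a*b=(b_{(-1)}\ot1)\ot_Hab_{(0)},\qquad\text{that is,}\quad
a\circ b=(1\ot a)\la(b).
\end{equation}
It is associative, since both $(a*b)*c$ and $a*(b*c)$ equal
$(b_{(-1)}c_{(-2)}\ot c_{(-1)}\ot1)\ot_Hab_{(0)}c_{(0)}$. If $A=A^{\co}$, we get
the \emph{current} pseudoalgebra $\cur A$.
\end{example}

\begin{remark}
This agrees with the definition in \cite{Re2}. The rule
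$x(a)=\langle x,S(a_{(-1)})\rangle a_{(0)}$ identifies coactions of $H$ with
actions of $H^*$ in which every element has an annihilator of finite
codimension. Multiplicativity of $\la$ becomes
$x(ab)=x_{(2)}(a)\,x_{(1)}(b)$, and \eqref{eq.diff} becomes $a_xb=a\,x(b)$.
\end{remark}

\begin{example}[Current extensions]\label{ex.cur}
Let $\h\subset\g$ be a subalgebra, $H'=U(\h)$, and $R'$ an $H'$-pseudoalgebra.
Then $\cur_{H'}^HR'$ is $H\ot_{H'}R'$, with the pseudoproduct of $R'$ extended
$H\ot H$-linearly. If $A$ is a comodule algebra over $H'$, then
\begin{equation}\label{eq.cur}
\cur_{H'}^H\dif_{H'}A=\dif_HA,
\end{equation}
because both sides are $H\ot A$ with the product \eqref{eq.diff}.
\end{example}

\begin{example}[The pseudoalgebras $\cend_n^\phi$]\label{ex.twist}
Let $0\to\CC\mathtt{c}\to\hat\h\xrightarrow{\pi}\h\to0$ be a central extension
of class $\phi\in H^2(\h,\CC)$. The algebra
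$U_\phi(\h)=U(\hat\h)/(\mathtt{c}-1)$ is a comodule algebra over $H'=U(\h)$,
with
\[
\la(y)=\pi(y)\ot1+1\ot y,\qquad y\in\hat\h .
\]
If $b_1,\dots,b_r$ lift a basis of $\h$, then the monomials $b^I$ form a basis
of $U_\phi(\h)$ by the PBW theorem for $\hat\h$. So $U_\phi(\h)^{\co}=\CC$ by
Lemma~\ref{monomials}. With the trivial coaction on matrices, put
\[
\cend_n^\phi=\dif_{H'}\big(\End_n(\CC)\ot U_\phi(\h)\big).
\]
In \cite{Re2} these algebras are also written in terms of $\h^{op}$; the two
descriptions are related by $y\mapsto-y$.
\end{example}

\begin{example}[The pseudoalgebra $\cend_n$]\label{ex.cend}
Following \cite[Section 10]{BDK}, $\cend_n$ is $H\ot H\ot\End_n(\CC)$, with $H$
acting on the first factor and
\[
(f\ot u\ot P)*(g\ot v\ot Q)=(f\ot gu_{(1)})\ot_H(1\ot vu_{(2)}\ot PQ).
\]
Let us check that it is the case $\phi=0$ of the previous example. For any
comodule algebra $A$, the map $h\ot a\mapsto h\la(a)$ is an $H$-linear bijection
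of $\dif A$, with inverse $h\ot a\mapsto hS(a_{(-1)})\ot a_{(0)}$. Moreover,
\begin{equation}\label{eq.diff2}
\la(a)*\la(b)=(1\ot S(a_{(-1)}))\ot_H\la(a_{(0)}b),
\end{equation}
since both sides equal $(a_{(-1)}b_{(-2)}\ot b_{(-1)})\ot_Ha_{(0)}b_{(0)}$.
Taking $A=\End_n(\CC)\ot H$, we see that $f\ot u\ot P\mapsto f\la(P\ot S(u))$ is
an isomorphism $\cend_n\to\dif A$. The same holds over $H'$.
\end{example}

\section{Unital Pseudoalgebras}\label{sec.unital}

\subsection{Definition}
\begin{definition}
A \emph{pseudoidentity} of $R$ is an element $e\neq0$ such that
$e\circ e=1\ot e$ and $ea=a$ for all $a\in R$. A pseudoalgebra with a
pseudoidentity is called \emph{unital}.
\end{definition}

In the language of \cite{Re2}, $e$ generates a copy of $\cur\CC$, and the zero
component of $R$ (the kernel of the projection $a\mapsto ea$) vanishes. For
example, $1\ot1$ is a pseudoidentity of $\dif A$.

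\begin{lemma}\label{annihilator}
If $R$ is unital and either simple or semisimple, then its left annihilator
$L=\{a\mid a\circ R=0\}$ is zero.
\end{lemma}

\begin{proof}
Clearly $L$ is an $H$-submodule with $L\circ R=0$ and $e\notin L$. If $b\in L$,
the right side of \eqref{eq.ass} vanishes for all $a$ and $c$. Taking the $f_i$
linearly independent, we get $c_i\in L$; that is, $R\circ L\subset H\ot L$. So
$L$ is a proper nilpotent ideal.
\end{proof}

\subsection{Structure}
In view of Lemma~\ref{annihilator}, the next result contains
Theorem~\ref{mainunital}.

\begin{theorem}\label{isdiff}
Let $R$ have a pseudoidentity $e$ and zero left annihilator. Then
\[
A=\{a\in R\mid a\circ e=1\ot a\},
\]
with the ordinary product, the identity $e$ and the coaction $\la(a)=e\circ a$,
is a comodule algebra. The map $h\ot a\mapsto ha$ is an isomorphism
$\dif A\to R$.
\end{theorem}

\begin{proof}
We first show that
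\begin{equation}\label{eq.closed}
R\circ A\subset H\ot A .
\end{equation}
Let $a\in R$, $b\in A$ and $a\circ b=\sum f_i\ot c_i$, with the $f_i$ linearly
independent. For $c=e$, the right side of \eqref{eq.ass} is
$\sum f_i\ot1\ot c_i$, which is fixed by $F$. Since $F$ is injective,
$c_i\circ e=1\ot c_i$, as required.

As $e\in A$, the formula $\rho(a)=a\circ e$ therefore defines a map
$\rho:R\to H\ot A$. It satisfies $\rho(ha)=h\ot a$ for $h\in H$, $a\in A$. If
$\rho(a)=0$, then \eqref{eq.ass1} with $b=e$ gives $a\circ c=a\circ(ec)=0$ for
all $c$, so $a=0$. Thus $\rho$ is bijective, with inverse $h\ot a\mapsto ha$.

By \eqref{eq.closed}, $A$ is closed under the ordinary product and
$\la(A)\subset H\ot A$. For $a\in A$ we have $ae=a=ea$. The second equality says
that $(\eps\ot\id)\la=\id$. The remaining assertions are special cases of
associativity:
\begin{itemize}
\item \eqref{eq.ass} with $a=b=e$ gives $(\De\ot\id)\la=\sigma(\id\ot\la)\la$,
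which is coassociativity, as $H$ is cocommutative;
\item \eqref{eq.ass2} with $b=e$ gives $a\circ c=(1\ot a)\la(c)$ for $a,c\in A$,
which is \eqref{eq.diff};
\item \eqref{eq.ass1} with $a=e$ then gives
$\la(bc)=(b_{(-1)}\ot1)(b_{(0)}\circ c)=\la(b)\la(c)$ for $b,c\in A$.\qedhere
\end{itemize}
\end{proof}

\section{Representations of Unital Pseudoalgebras}\label{sec.rep}

In this section only, we use the fundamental theorem on Hopf modules
\cite[Theorem~4.1.1]{Sw}. It states that if a left $H$-module $W$ has a left
coaction $\delta$ with $\delta(hw)=\De(h)\delta(w)$, then multiplication
$H\ot W^{\co}\to W$ is bijective.

\begin{proof}[Proof of Theorem~\ref{mainrep}]
Let $V$ be a module over $R=\dif A$, and let $e=1\ot1$. Define $a\circ v$ and
$av$ as before; then \eqref{eq.ass}--\eqref{eq.ass2} hold for $c\in V$. If
$a\circ v=\sum f_i\ot v_i$, then by \eqref{eq.normal}
\begin{equation}\label{eq.sesqui}
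a\circ(hv)=\tsum_if_iS(h_{(1)})\ot h_{(2)}v_i .
\end{equation}
In particular, the ordinary action of $A$ on $V$ commutes with that of $H$. Let
$V^0$ and $V^1$ be the kernel and the image of the projection $v\mapsto ev$.

Put $\la(v)=e\circ v$. Exactly as in Theorem~\ref{isdiff}, $\la$ is
coassociative and
\[
a\circ v=(1\ot a)\la(v),\qquad\la(av)=\la(a)\la(v)\qquad(a\in A).
\]
Taking $a=e$ gives $\la(ev)=\la(v)$, so $R*V^0=0$. Also $AV\subset V^1$, so
$V^1$ is a submodule.

By \eqref{eq.sesqui}, the coaction $\delta=(S\ot\id)\la$ makes $V^1$ a Hopf
module. Hence $V^1=H\ot M$, where $M=\{m\in V^1\mid\la(m)=1\ot m\}$, and
$\delta=\De\ot\id$. The projection $p=\eps\ot\id:V^1\to M$ has the $A$-stable
kernel $\g V^1$. So $a\cdot m=p(am)$ makes $M$ a unitary $A$-module. Applying
$\id\ot p$ to $\delta(am)=S(a_{(-1)})\ot a_{(0)}m$ gives
$am=S(a_{(-1)})\ot a_{(0)}\cdot m$. Since $a\circ m=1\ot am$, this means that
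\begin{equation}\label{eq.rep}
a*(1\ot m)=(1\ot1)\ot_H\big(S(a_{(-1)})\ot a_{(0)}\cdot m\big).
\end{equation}

An $R$-submodule $W\subset V^1$ is a Hopf submodule. Thus $W=H\ot M'$, where
$M'=W\cap M=p(W)$ is an $A$-submodule of $M$. Conversely, by \eqref{eq.rep},
every $A$-submodule $M'$ gives an $R$-submodule $H\ot M'$. So $V^1$ and $M$ have
isomorphic lattices of submodules.
\end{proof}

\section{Simple Unital Pseudoalgebras}\label{sec.simple}

\subsection{Current subalgebras and ideals}
As in \cite[Section 5]{Re2}, a \emph{unital current subalgebra with
pseudoidentity $e$} is the image of an embedding $\cur C\to R$ that sends
$1\ot1$ to $e$, where $C$ is an algebra with identity.

\begin{lemma}\label{maxcur}
The largest unital current subalgebra of $\dif A$ with pseudoidentity $e=1\ot1$
is $\cur A^{\co}$.
\end{lemma}

\begin{proof}
By \eqref{eq.diff}, $H\ot A^{\co}$ is such a subalgebra. Let $\cur C$ be another
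one, and let $c\in C$. Then $c\circ e=1\ot c$, which forces $c\in A$. Also
$e\circ c=1\ot c$, so $c\in A^{\co}$.
\end{proof}

\begin{lemma}\label{simple}
If $A^{\co}$ is simple, then so is $\dif A$.
\end{lemma}

\begin{proof}
Let $J$ be a nonzero ideal. If $u=\sum h_i\ot a_i\in J$ with the $h_i$ linearly
independent, then $u\circ e=\sum h_i\ot a_i$ shows that all $a_i\in J$. So
$J\cap A$ is a nonzero ideal of $A$. It is stable under every $D^I$, because
$e\circ a=\la(a)$. Take $0\neq a\in J\cap A$, and $I$ with $D^Ia\neq0$ and $|I|$
maximal. Then $D^Ia\in A^{\co}$, so $J\cap A^{\co}$ is a nonzero ideal of
$A^{\co}$. Hence $e\in J$ and $J=\dif A$.
\end{proof}

\subsection{Comodule algebras with scalar coinvariants}

\begin{theorem}\label{scalar}
A comodule algebra $B$ with $B^{\co}=\CC$ is isomorphic to $U_\phi(\h)$ for some
subalgebra $\h\subset\g$ and some $\phi\in H^2(\h,\CC)$.
\end{theorem}

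\begin{proof}
Let $\hat\h$ be the space of all $b\in B$ such that
\[
\la(b)=\pi(b)\ot1+1\ot b\qquad\text{for some }\pi(b)\in\g .
\]
Since $\la$ is multiplicative, $\hat\h$ is closed under commutators and
$\pi:\hat\h\to\g$ is a Lie homomorphism. Its kernel is $B^{\co}=\CC$. Thus
$\hat\h$ is a central extension of $\h=\pi(\hat\h)$, of class $\phi$ say, and
the inclusion $\hat\h\subset B$ extends to a map of comodule algebras
$U_\phi(\h)\to B$.

Choose the basis of $\g$ so that $\pa_1,\dots,\pa_r$ span $\h$, and lift these
elements to $b_1,\dots,b_r\in\hat\h$. The monomials $b^I$, $I\in\ZZ_{\geq0}^r$,
span $U_\phi(\h)$ and are linearly independent in $B$ by Lemma~\ref{monomials}.
It remains to prove that they span $B$. The key point is that the first $r$
operators $D_j$ already detect the scalars:
\begin{equation}\label{eq.key}
D_1b=\dots=D_rb=0\quad\Longrightarrow\quad b\in\CC .
\end{equation}

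Suppose that $b\notin\CC$ is a counterexample. Choose $I\in\ZZ_{\geq0}^N$ with
$D^Ib\neq0$ and $|I|$ maximal. Then $I\neq0$, so we can write $D^I=D_kD^J$. Put
$c=D^Jb$. By maximality, $D_iD_jc=0$ for all $i,j$. Hence each $D_jc$ is a
scalar, and
\[
\la(c)=\big(\tsum_j(D_jc)\,\pa_j\big)\ot1+1\ot c .
\]
So $c\in\hat\h$ and $\sum_j(D_jc)\pa_j\in\h$; that is, $D_jc=0$ for $j>r$. But
for $j\leq r$ we also have $D_jc=D^JD_jb=0$. This contradicts $D_kc\neq0$ and
proves \eqref{eq.key}.

From now on all multiindices lie in $\ZZ_{\geq0}^r$. Let $B_m$ be the space of
$b\in B$ with $D^Ib=0$ for all $|I|\geq m$. Then $B_0=0$ and $B=\bigcup_mB_m$.
If $b\in B_{m+1}$ and $|I|=m$, then $D^Ib$ is a scalar by \eqref{eq.key}.
Therefore, by \eqref{eq.dual},
\[
b-\sum_{|I|=m}(D^Ib)\,b^I\in B_m .
\]
By induction, every $B_m$ lies in the span of the $b^I$.
\end{proof}

\begin{corollary}\label{matrix}
A comodule algebra $A$ with $A^{\co}=\End_n(\CC)$ is isomorphic to
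$\End_n(\CC)\ot U_\phi(\h)$ for some $\h$ and $\phi$.
\end{corollary}

\begin{proof}
Let $B$ be the centralizer of $A^{\co}$ in $A$. Multiplication
$A^{\co}\ot B\to A$ is an isomorphism of algebras: in terms of the matrix units
$E_{ij}$, its inverse is $a\mapsto\sum_{i,j,k}E_{ij}\ot E_{ki}aE_{jk}$. Since
$\la(B)$ commutes with $\la(A^{\co})=1\ot A^{\co}$, it lies in $H\ot B$. So $B$
is a comodule algebra, and $B^{\co}=B\cap A^{\co}$ is the center $\CC$ of
$\End_n(\CC)$. Now apply Theorem~\ref{scalar}.
\end{proof}

\subsection{Proof of Theorem~\ref{mainclass}}
By Lemma~\ref{annihilator} and Theorem~\ref{isdiff}, $R=\dif A$ with $e=1\ot1$.
By Lemma~\ref{maxcur}, $\cur A^{\co}$ is finite over $H$ and simple. So
$A^{\co}$ is finite-dimensional. It is also simple, since each of its ideals $J$
gives an ideal $H\ot J$ of $\cur A^{\co}$. By Wedderburn's theorem,
$A^{\co}=\End_n(\CC)$ with $n\geq1$. Corollary~\ref{matrix} and \eqref{eq.cur}
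now give
\[
R\cong\dif_H\big(\End_n(\CC)\ot U_\phi(\h)\big)=\cur_{U(\h)}^H\cend_n^\phi .
\]
This is $\cur\End_n(\CC)$ when $\h=0$, and it is $\cur_{U(\h)}^H\cend_n$ when
$\phi=0$, by Example~\ref{ex.cend}.

Conversely, every pseudoalgebra in the list is $\dif A$ with
$A=\End_n(\CC)\ot U_\phi(\h)$, and $A^{\co}=\End_n(\CC)$ by
Example~\ref{ex.twist}. By Lemma~\ref{maxcur}, its maximal unital current
subalgebra with pseudoidentity $1\ot1$ is $\cur\End_n(\CC)$. Both this
subalgebra and $\dif A$ are simple by Lemma~\ref{simple}.\qed

\begin{remark}
Simplicity of $R$ was used only through Lemma~\ref{annihilator}, so it suffices
to assume that the left annihilator is zero. Note also that $R$ is finitely
generated, by the $E_{ij}$ and $b_1,\dots,b_r$.
\end{remark}

\begin{remark}
One could read the hypothesis more loosely, asking only for a finite simple
subalgebra $R'\cong\cur C$ that is maximal among the current subalgebras
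containing $e$, without requiring $e=1\ot1$. The conclusion is the same. Indeed,
$C$ is then a matrix algebra, and $e'=1\ot1\in R'$ is a pseudoidentity of $R$,
because $e'a=e'(ea)=(e'e)a=ea=a$. The largest unital current subalgebra with
pseudoidentity $e'$ contains $R'$, hence equals it. So Theorem~\ref{mainclass}
applies with $e'$ in place of $e$.
\end{remark}

\end{document}
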